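\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\Aut{\operatorname{Aut}}
\def\PP{\mathbb P}
\def\wX{\widetilde X}
\def\wf{\widetilde f}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title[Reflections and automorphisms of Galois closures]
{Reflections and automorphisms of Galois closures of generic $m$-canonical coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The automorphism group of the Galois closure of a generic $m$-canonical covering of the line or the plane is determined in every degree $d\ge128$. It is the direct product of $S_d$ and the group of symmetries of the covering. The proof is short and does not use the classification of finite simple groups. Two theorems of Kharlamov and Kulikov assert that for large $d$ the automorphism group is $S_d$. Examples show that they are false as stated: their conclusion holds exactly for the coverings without symmetries.
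\end{abstract}

\maketitle

\section*{Introduction.}

\subsection{Terminology and notation}
We work over $\mathbb C$ and write $\equiv$ for numerical equivalence. Let $X$ be a smooth irreducible projective variety of dimension $n\in\{1,2\}$, and let $f:X\to\PP^n$ be a finite morphism of degree $d$ with branch locus $B$.

For $n=1$, the covering $f$ is {\it generic} if every fibre has at least $d-1$ points. For $n=2$, it is {\it generic} if two conditions hold. First, every critical point is a fold $(x,z)\mapsto(x,z^2)$ or a pleat $(x,z)\mapsto(x,z^3+xz)$. Second, a fibre with more than one critical point has exactly two, and these are folds whose curves of critical values cross transversally. Thus $B$ has only nodes and cusps, and one pleat lies over each cusp.

The monodromy group of a generic covering is $S_d$. Its {\it Galois closure} $\wf:\wX\to\PP^n$ is obtained by taking the set of ordered unramified fibres $(x_1,\dots,x_d)$, closing it in $X^d$, and normalizing. The first projection $h:\wX\to X$ is the quotient by the stabilizer $S_{d-1}$ of the letter $1$.

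The local models give the usual description of the action of $S_d$ (see \cite{MT}, \cite{Li}). The variety $\wX$ is smooth. The stabilizer of a point is generated by one transposition over a smooth point of $B$, by two disjoint transpositions over a node, and by the transpositions of three letters over a cusp. Each of these transpositions acts on the tangent space as a reflection. In \cite{KK} this description serves as the definition of a generic covering, and $\wf$ is called the Galois expansion. The two definitions agree (see \cite[\S3.1]{KK}).

As in \cite{KK}, we call $f$ {\it $m$-canonical} if $f^*\mathcal O(1)\equiv mK_X$ for an integer $m\ge1$. In that case $K_X$ is ample and $d=m^nK_X^n$.

A {\it symmetry} of $f$ is an automorphism $\alpha$ of $X$ such that $f\circ\alpha=\beta\circ f$ for some $\beta\in\Aut(\PP^n)$. In other words, $\alpha$ preserves the linear system that defines $f$. The symmetries form a group $\Aut(X,f)$. It acts on ordered fibres coordinate by coordinate, and hence acts on $\wX$.

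\subsection{Principal results}
Theorems 0.1 and 0.2 of Kharlamov and Kulikov \cite{KK} state that $\Aut(\wX)=S_d$ for every generic $m$-canonical covering such that either $n=1$ and $d\ge1000$, or $n=2$, $m\ge2$ and $d\ge2\cdot84^2$. (All references to \cite{KK} are to the arXiv text.) These statements cannot be proved as they stand, because both are false. We prove the following corrected statements, under weaker numerical hypotheses.

\begin{thm}\label{curves}
Let $f:X\to\PP^1$ be a generic $m$-canonical covering, where $X$ is a curve of genus $g$. If $d=2m(g-1)\ge128$, then
$$\Aut(\wX)=S_d\times\Aut(X,f).$$
\end{thm}

\begin{thm}\label{surfaces}
Let $f:X\to\PP^2$ be a generic $m$-canonical covering, $m\ge1$. If $d=m^2K_X^2\ge128$, then
$$\Aut(\wX)=S_d\times\Aut(X,f).$$
\end{thm}

So the conclusion of \cite{KK} holds if and only if $f$ has no nontrivial symmetry. This is the case, for instance, for general projections (Corollary \ref{general}). No lower bound on $d$ removes the second factor.

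\begin{prop}\label{examples}
{\rm(i)} For all $g$ and $m$ with $2m(g-1)\ge128$, some curve of genus $g$ has a generic $m$-canonical covering of $\PP^1$ with a symmetry of order $2$.

{\rm(ii)} For every $m\ge59$, the Fermat quintic surface has a generic $m$-canonical covering of $\PP^2$ with a symmetry of order $5$.
\end{prop}

The gap in \cite{KK} is in Case (1), see \S2.2 and \S3.4 there. It is assumed that a symmetry fixes every point of the fibre over a fixed point of $\beta$, whereas it may permute these points.

The argument of \cite{KK} bounds the index of $S_d$ in $\Aut(\wX)$, lists the minimal overgroups of $S_d$ of small index by means of the classification of finite simple groups, and examines them one by one. We keep the bound on the index, and for curves we also keep the idea of ending with a divisibility by $d-1$. The list and the case analysis are replaced by one estimate: a coset of $S_d$ other than $S_d$ itself contains fewer than $d-1$ conjugates of a transposition. This estimate adapts the classical remark that an automorphism of a curve which does not preserve a function of degree $N$ has at most $2N$ fixed points (cf. \cite[Ch.~V]{FK}).

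\subsection{Contents of the paper}
Section 1 treats both dimensions together. It shows that any conjugate of $S_d$ in $\Aut(\wX)$ contains the permutations of all but a few letters, and it reduces the theorems to the normality of $S_d$. Normality is proved for curves in Section 2 and for surfaces in Section 3. Section 4 deals with general projections and with the examples.

\section{Conjugates of the symmetric group.}

\subsection{Preliminaries}
In Sections 1--3, $f$ is a generic $m$-canonical covering of degree $d\ge128$. Put
$$S=S_d,\qquad G=\Aut(\wX),\qquad L=\wf^{\,*}\mathcal O(1),\qquad\lambda=n+1+\tfrac1m .$$
The bundle $L$ is ample and $L^n=d!$. For $J\subset\{1,\dots,d\}$, let $S_J$ and $A_J$ be the symmetric and alternating groups on $J$, regarded as subgroups of $S$.

We use two classical results.

\smallskip
{\bf The bounds of Hurwitz and Xiao} (\cite[Ch.~V]{FK}, \cite{Xi}). {\it A smooth projective variety $Y$ of dimension $n\le2$ with ample canonical class has at most $42^nK_Y^n$ automorphisms.}

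\smallskip
{\bf Jordan's theorem} (\cite[Theorem 5.2A]{DM}). {\it Let $d\ge128$ and $r\in\{2,5\}$. A subgroup of $A_d$ of index less than $\binom dr$ contains $A_J$ for some $J$ with $|J|>d-r$.}

\smallskip
The second statement is the special case that we need. The other alternatives listed in \cite{DM} have $d<10$ or index $\frac12\binom d{d/2}$. Its proof is elementary.

Let $R_{ij}\subset\wX$ be the fixed locus of the transposition $(i\,j)$. It is a smooth divisor. The ramification divisor of $\wf$ is $\sum_{i<j}R_{ij}$, and that of $h$ is $\sum_{1<i<j}R_{ij}$. Their difference is the pull-back of the ramification divisor $R$ of $f$, and $R\equiv K_X-f^*K_{\PP^n}\equiv\lambda f^*\mathcal O(1)$. Hence
\begin{equation}\label{star}
R_{12}+R_{13}+\dots+R_{1d}\equiv\lambda L .
\end{equation}
The same relation holds with any letter in place of $1$. Adding these $d$ relations, we get $\sum_{i<j}R_{ij}\equiv\frac12\lambda dL$, and so
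\begin{equation}\label{canonical}
K_{\wX}\equiv\bigl(\tfrac12\lambda d-n-1\bigr)L .
\end{equation}
Therefore $K_{\wX}$ is ample, $G$ is finite, and {\it $G$ preserves the numerical class of $L$}.

By a {\it reflection} we mean an element $\tau\in G$ that is conjugate in $G$ to a transposition of $S$. Its fixed locus $R_\tau$ is called its {\it mirror}. Since $G$ permutes the mirrors transitively, they have the same degree with respect to $L$. By (\ref{star}), this degree is
\begin{equation}\label{degree}
R_\tau\cdot L^{n-1}=\lambda d\,(d-2)! .
\end{equation}

\begin{lem}\label{mirrors}
Mirrors of distinct reflections have no common component. Every reflection that lies in $S$ is a transposition.
\end{lem}

\begin{proof}
Let $p$ be a point of a common component $C$ of $R_\sigma$ and $R_\tau$. On $T_p\wX$, both $\sigma$ and $\tau$ have determinant $-1$ and fix the hyperplane $T_pC$ pointwise. So $\sigma\tau$ acts unipotently there. An automorphism of finite order with this property is the identity, whence $\sigma=\tau$.

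If $\tau\in S$, then $R_\tau$ lies in the ramification locus $\bigcup R_{ij}$ of $\wf$. By the first claim, $\tau$ is one of the $(i\,j)$.
\end{proof}

\subsection{Reflections in a coset}

\begin{lem}\label{coset}
If $\gamma\in G\setminus S$, then the coset $S\gamma$ contains fewer than $d-1$ reflections.
\end{lem}

\begin{proof}
Let $u_0,\dots,u_n$ be the sections of $L$ that define $\wf$. Since $\gamma\notin S$, we have $\wf\circ\gamma\ne\wf$. So for some $a,b$ the section
$$w=u_a\cdot\gamma^*u_b-u_b\cdot\gamma^*u_a$$
of $L\otimes\gamma^*L\equiv2L$ is not identically zero. For a reflection $\tau\in S\gamma$ we have $\wf\circ\gamma=\wf\circ\tau$, and this map agrees with $\wf$ on $R_\tau$. Thus $w$ vanishes on $R_\tau$.

If the coset contains $N$ reflections, Lemma \ref{mirrors} and (\ref{degree}) give $N\lambda d\,(d-2)!\le2\,d!$. Hence $N\le2(d-1)/\lambda<d-1$.
\end{proof}

\begin{lem}\label{large}
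For every $\gamma\in G$ there is a set $J$ such that $\gamma S_J\gamma^{-1}\subset S$, where $|J|=d-1$ if $n=1$ and $|J|=d-4$ if $n=2$.
\end{lem}

\begin{proof}
By (\ref{canonical}) and the bounds of Hurwitz and Xiao, $(G:S)<(21\lambda d)^n$. Since $\lambda\le n+2$ and $d\ge128$, this gives
$$(G:S)<63d<\tbinom d2\quad(n=1),\qquad (G:S)<(84d)^2<\tbinom d5\quad(n=2).$$
The index of $A_d\cap\gamma^{-1}S\gamma$ in $A_d$ is at most $(G:S)$. Jordan's theorem therefore yields a set $J$ of the required size with $\gamma A_J\gamma^{-1}\subset S$.

The transpositions of $S_J$ lie in a single coset of $A_J$. So their conjugates by $\gamma$ lie in a single coset of $S$. There are $\binom{|J|}2\ge d-1$ of them, and by Lemma \ref{coset} this coset is $S$.
\end{proof}

\subsection{The normalizer}

\begin{lem}\label{normalizer}
The normalizer of $S$ in $G$ is $S\times\Aut(X,f)$.
\end{lem}

\begin{proof}
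The group $S$ has trivial center and only inner automorphisms. So its normalizer is $S\times Z$, where $Z$ is its centralizer. The elements of $Z$ descend to $X=\wX/S_{d-1}$ and to $\PP^n=\wX/S$. This defines a homomorphism $Z\to\Aut(X,f)$ with kernel $Z\cap S_{d-1}=\{1\}$.

Conversely, a symmetry $\alpha$ acts on ordered unramified fibres by $(x_1,\dots,x_d)\mapsto(\alpha x_1,\dots,\alpha x_d)$. This action extends to the closure in $X^d$ and lifts to the normalization $\wX$. The lift commutes with $S$ and induces $\alpha$ on $X$.
\end{proof}

To prove Theorems \ref{curves} and \ref{surfaces}, it remains to show that $S$ is normal in $G$.

\section{Proof of Theorem \ref{curves}.}

Let $n=1$. It suffices to show that $S$ contains all reflections, since it is then generated by a conjugacy class of $G$.

Suppose that $\tau\notin S$ is a reflection. By Lemma \ref{large}, $\tau S_J\tau\subset S$ for some $J$ with $|J|=d-1$. For $s\in A_J$ we have
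$$s\tau s^{-1}=s\,(\tau s^{-1}\tau)\,\tau\in S\tau .$$
By Lemma \ref{coset}, the orbit of $\tau$ under conjugation by $A_J$ has fewer than $d-1$ elements. The simple group $A_J\simeq A_{d-1}$ acts trivially on every set of that size. Hence $A_J$ commutes with $\tau$ and acts on the finite set $R_\tau$. The action is free, because the nontrivial point stabilizers in $S$ are generated by transpositions.

By (\ref{degree}), $R_\tau$ has $(2d+2g-2)(d-2)!$ points, and this number must be divisible by $\frac12(d-1)!$. So $d-1$ divides
$$2(2d+2g-2)=4(d-1)+4g .$$
As $d-1$ is odd, it divides $g$. This is impossible, since $0<g\le\frac d2+1<d-1$. \qed

\section{Proof of Theorem \ref{surfaces}.}

\subsection{Intersections of mirrors}
Let $n=2$. Put $t=1/m$, so that $\lambda=3+t$ and $K_X^2=t^2d$.

\begin{lem}\label{cusps}
For distinct $j,k\ge2$ we have $R_{1j}\cdot R_{1k}>(\lambda^2+1)\,d\,(d-3)!$.
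\end{lem}

\begin{proof}
Let $c$ be the number of cusps of $B$. Over each cusp lie $d!/6$ points of $\wX$, and their stabilizers are equally distributed among the $\binom d3$ triples of letters. So $c\,(d-3)!$ points are fixed by $S_{\{1,j,k\}}$. They all lie on $R_{1j}\cap R_{1k}$, and it suffices to show that $c>(\lambda^2+1)d$.

We recall the classical computation of $c$ (cf. \cite{Ku}). The local degree of $f$ is $1$ outside the smooth curve $R$, it is $2$ at the folds, and it is $3$ at the $c$ pleats. The local degrees in each fibre add up to $d$. Taking topological Euler characteristics, we obtain $3d=e(X)+e(R)+c$.

By adjunction, $-e(R)=R\cdot(R+K_X)=\lambda(\lambda+t)d$. Noether's formula and Noether's inequality $2p_g\le K_X^2+4$ (see \cite{BHPV}) give
$$e(X)\le12(1+p_g)-K_X^2\le5K_X^2+36 .$$
Since $0<t\le1$, it follows that
$$c\ge(\lambda^2+3+3t-4t^2)\,d-36\ge(\lambda^2+2)\,d-36>(\lambda^2+1)\,d.\qedhere$$
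\end{proof}

\subsection{Normality of $S$}
Let $\gamma\in G$. To show that $\gamma$ normalizes $S$, we may multiply it on either side by elements of $S$. So by Lemma \ref{large} we may assume that $\gamma S_J\gamma^{-1}\subset S$ for $J=\{1,\dots,d-4\}$.

By Lemma \ref{mirrors}, the elements $\gamma(1\,j)\gamma^{-1}$, $2\le j\le d-4$, are transpositions. No two of them commute and there are more than three of them, so they have a letter in common. After multiplying $\gamma$ on the left by an element of $S$, we may therefore assume that $\gamma$ commutes with $(1\,j)$ for $2\le j\le d-4$. Then $\gamma(R_{1j})=R_{1j}$ for these $j$.

Consider the four remaining terms of (\ref{star}):
$$E=\sum_{l=d-3}^dR_{1l}\equiv\lambda L-\sum_{j=2}^{d-4}R_{1j}.$$
The class on the right is preserved by $\gamma$, so $\gamma(E)\equiv E$. For $k\ge d-3$, formula (\ref{degree}) and Lemma \ref{cusps} give
\begin{align*}
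R_{1k}\cdot\gamma(E)=R_{1k}\cdot E
&<\lambda^2d\,(d-2)!-(d-5)(\lambda^2+1)\,d\,(d-3)!\\
&=(3\lambda^2+5-d)\,d\,(d-3)!<0,
\end{align*}
because $\lambda\le4$. Hence $R_{1k}$ has a common component with one of the mirrors $\gamma(R_{1l})$. By Lemma \ref{mirrors}, $(1\,k)=\gamma(1\,l)\gamma^{-1}$.

Thus $\gamma S\gamma^{-1}$ contains all the transpositions $(1\,2),\dots,(1\,d)$, and so it equals $S$. \qed

\section{An application and two examples.}

\subsection{Coverings without symmetries}

\begin{cor}\label{general}
Under the hypotheses of Theorem {\rm\ref{curves}} or {\rm\ref{surfaces}}, we have $\Aut(\wX)=S_d$ in each of the following cases:
\begin{itemize}
\item[(a)] $\Aut(X)$ is trivial;
\item[(b)] $f$ is defined by a general $(n+1)$-dimensional subspace of $H^0(X,M)$, where $M\equiv mK_X$ is very ample.
\end{itemize}
\end{cor}

\begin{proof}
Case (a) is immediate. In case (b), a symmetry $\alpha$ preserves $M$ and the chosen subspace. Since $M$ is very ample, an automorphism $\alpha\ne1$ preserving $M$ acts nontrivially on the projectivization of $H^0(X,M)$. As $h^0(M)>n+1$, it also acts nontrivially on the Grassmannian of $(n+1)$-dimensional subspaces. The group $\Aut(X)$ is finite, so a general subspace is preserved by no such $\alpha$.
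\end{proof}

\subsection{Symmetric coverings of the line}
We prove Proposition \ref{examples}(i). The construction modifies the fibre product example in the Introduction of \cite{KK}: here the cyclic base change may be branched over critical values.

Put $d=2m(g-1)$ and note that $d\ge g+1$. Mark any $d-1-g$ of the transpositions $\sigma_i=(i\ \,i+1)$, $1\le i<d$. Let $\rho_0$ be the product of the marked $\sigma_i$ with odd $i$, and $\rho_\infty$ the product of those with even $i$. Each is a product of disjoint transpositions.

Write down $\rho_0$ and $\rho_\infty$, then the factors of $\rho_\infty$, then the factors of $\rho_0$, and finally each unmarked $\sigma_i$ twice in a row. The terms of this sequence generate $S_d$, and their product is $1$. Riemann's existence theorem gives a connected covering $\varphi:W\to\PP^1$ of degree $d$, with monodromy $\rho_0$ over $0$, monodromy $\rho_\infty$ over $\infty$, and $d+g-1$ further simple branch points. Its total ramification is $2d-2$, so $W\simeq\PP^1$.

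Among the zeros and poles of $\varphi$, exactly $d-1-g$ are double and the other $2g+2$ are simple. Therefore the equation $y^2=\varphi(w)$ defines a hyperelliptic curve $X$ of genus $g$. The function $f=y$ on $X$ has degree $d$, and all its zeros and poles are simple. Over any other value $y_0$, it branches in the same way as $\varphi$ does over $y_0^2$. So $f$ is generic, and it is $m$-canonical because $d=m\deg K_X$. The hyperelliptic involution sends $f$ to $-f$, and hence is a symmetry. \qed

\smallskip
If $d\ge2g+2$, one can mark all $\sigma_i$ with odd $i$. Then $f^{-1}(0)$ is the pull-back of a divisor of degree $m(g-1)$ on $W$, so $f$ is given by sections of $K_X^{\otimes m}$ itself. Thus replacing numerical by linear equivalence does not rescue the statement of \cite{KK}.

\subsection{Symmetric coverings of the plane}
We prove Proposition \ref{examples}(ii). Let $X\subset\PP^3$ be the surface $x_0^5+x_1^5+x_2^5+x_3^5=0$, so that $K_X=\mathcal O_X(1)$. Let $\zeta$ be a primitive fifth root of unity. The Godeaux automorphism $\varepsilon:x_k\mapsto\zeta^kx_k$ generates a group of order $5$ that acts freely on $X$.

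Let $V_a$ be the space of forms $F$ of degree $m\ge59$ with $\varepsilon^*F=\zeta^aF$. Put $f=(F_0:F_1:F_2)$, where the forms $F_a\in V_a$ are general. Then $f\circ\varepsilon=\beta\circ f$ with $\beta=\operatorname{diag}(1,\zeta,\zeta^2)$. We have to check that $f$ is a generic covering.

Forms of degree $m$ take arbitrary $3$-jets at any $15$ distinct points. Indeed, to prescribe the jet at one point and the zero jet at the others, multiply a suitable form of degree $m-56\ge3$ by the fourth powers of $14$ linear forms, each vanishing at one of the other points but not at the first.

Now take $k\le3$ points of $X$ in distinct orbits. Prescribe any $3$-jets at these points, and zero $3$-jets at the remaining points of their orbits. The projection $F\mapsto\sum_{j=0}^4\zeta^{-aj}(\varepsilon^j)^*F$ to $V_a$ does not change the jets at the $k$ points. So the triple $(F_0,F_1,F_2)$ takes arbitrary $3$-jets there. By the usual dimension count, a condition of codimension greater than $2k$ on these jets is satisfied by a general triple at no such $k$ points. This excludes the following.
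\begin{itemize}
\item[$k=1$:] A common zero of the $F_a$; a critical point that is neither a fold nor a pleat; a critical point mapped to one of the three coordinate points. Each condition has codimension $3$.
\item[$k=2$:] Two critical points with the same image, such that one of them is not a fold or the two differentials have the same image. The codimension is $1+1+2+1=5$.
\item[$k=3$:] Three critical points with the same image. The codimension is $3+4=7$.
\end{itemize}
For $k=1$ we used Whitney's criterion \cite{Wh} in its holomorphic form. A germ $(x,u(x,z))$ with $u_z(0)=0$ is a fold if $u_{zz}(0)\ne0$, and it is a pleat if $u_{zz}(0)=0$ and $u_{xz}(0)u_{zzz}(0)\ne0$. The germs with zero differential have codimension $4$.

In particular $f$ is a morphism, and it is finite because $\mathcal O_X(m)$ is ample. The nontrivial powers of $\beta$ fix only the coordinate points, and these are not critical values. Hence the five points in the orbit of a critical point have five different images. So the critical points in any one fibre belong to distinct orbits, and the exclusions for $k=2,3$ apply to them. Therefore $f$ is generic. \qed

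\smallskip
Here $d=5m^2>2\cdot84^2$, while $\Aut(\wX)$ contains $S_d\times\mathbb Z/5\mathbb Z$ by Lemma \ref{normalizer}. Likewise, the first example gives $S_d\times\mathbb Z/2\mathbb Z\subset\Aut(\wX)$ for arbitrarily large $m(g-1)$. In particular, the components of the moduli spaces of $S_d$-varieties that contain these examples are not saturated in the sense of \cite{KK}.

\end{document}
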